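\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vo}{{V_{\mathrm o}}}
\newcommand{\Vi}{{V_{\mathrm i}}}
\newcommand{\Go}{G_{\mathrm o}}
\newcommand{\Eo}{E_{\mathrm o}}
\newcommand{\el}{e_{\mathrm l}}
\newcommand{\er}{e_{\mathrm r}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Positivity Theorem for the Dirichlet-to-Neumann Operator on Graphs}
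\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Daners, Gl\"uck and Kennedy on positivity and eventual positivity of the Dirichlet-to-Neumann semigroup on a quantum graph. Once edge lengths are allowed to be arbitrary real numbers, scaling and periodicity reduce all assertions about large potentials to the potential zero. There it suffices to keep the given lengths, to reverse their signs, or to change one of them. The proof also shows that two of the three assertions about large potentials hold without rational independence of the lengths.
\end{abstract}

\section{Introduction and main results}
\label{sec:introduction}
Our purpose is to explain, by elementary means, how the topology of a quantum graph governs the positivity of its Dirichlet-to-Neumann semigroup. Let $G=(V,E)$ be a finite, connected, simple graph with at least one edge. Each edge $e$ has a length $L_e>0$ and is identified with $[0,L_e]$, running from a vertex $\el$ to a vertex $\er$. We split $V$ into a non-empty set $\Vo$ of \emph{outer vertices} and a set $\Vi$ of \emph{inner vertices}. The outer normal derivative of a function $f=(f_e)_{e\in E}$ at a vertex $v$ is
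\begin{equation}
  \label{eq:nu}
  (\nu f)(v):=\sum_{\er=v}f_e'(L_e)-\sum_{\el=v}f_e'(0).
\end{equation}
Given $\lambda\in\R$ and $x\in\R^{\Vo}$, we look for a continuous function $f$ on $G$ with
\begin{equation}
  \label{eq:bvp}
  f''+\lambda f=0\text{ on each edge},\qquad f|_{\Vo}=x,\qquad(\nu f)|_{\Vi}=0.
\end{equation}
The values of $\lambda$ for which there is a non-zero solution with $x=0$ form the spectrum $\sigma(-\Delta_{\Vo})$, where $\Delta_{\Vo}$ is the Laplacian with Dirichlet conditions on $\Vo$ and Kirchhoff conditions on $\Vi$. Its least element $\lambda_1$ is positive and satisfies Rayleigh's inequality
\begin{equation}
  \label{eq:rayleigh}
  \int_G|u'|^2\ge\lambda_1\int_G|u|^2\qquad\text{for all }u\in H^1(G)\text{ with }u|_{\Vo}=0,
\end{equation}
where $H^1(G)$ consists of the continuous functions that are $H^1$ on each edge; see \cite{BK} for this background. For all other $\lambda$, problem \eqref{eq:bvp} has exactly one solution (see Section~\ref{sec:operator}), and the \emph{Dirichlet-to-Neumann operator} $D_\lambda=D_{\lambda,\Vo}$ is the real matrix given by $D_\lambda x:=(\nu f)|_{\Vo}$.

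We write $A\ge0$ if the entries of a matrix $A$ are non-negative and $A\gg0$ if they are strictly positive. A semigroup $(e^{-tM})_{t\ge0}$ is \emph{positive} if $e^{-tM}\ge0$ for all $t>0$, and \emph{strongly positive} if $e^{-tM}\gg0$ for all $t>0$. The word \emph{eventually} is added if the inequality is only required for all sufficiently large $t$.

On Euclidean domains, positivity of the Dirichlet-to-Neumann semigroup below the first Dirichlet eigenvalue is due to Arendt and Mazzeo \cite{AM}. Daners \cite{Da} found that on the disk the semigroup can be eventually positive without being positive. Daners, Gl\"uck and Kennedy \cite{DGK} took up the question for quantum graphs, and expressed their answer in terms of the following graph.

\begin{definition}[Reduced graph]
  Two distinct outer vertices are adjacent in the \emph{reduced graph} $\Go=(\Vo,\Eo)$ if they are the ends of a path in $G$ that contains no further outer vertex.
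\end{definition}

The graph $\Go$ is simple and connected. We prove the following form of the main theorem of \cite{DGK}.

\begin{theorem}
  \label{thm:main}
  In the above setting the following statements are true, where $\lambda$ always denotes an element of $\R\setminus\sigma(-\Delta_{\Vo})$.
  \begin{enumerate}
  \item\label{it:small} For $\lambda<\lambda_1$ the semigroup $(e^{-tD_\lambda})_{t\ge0}$ is strongly positive.
  \item\label{it:tree} If $\Go$ is a tree, then for each $\lambda$ the semigroup is either positive or not eventually positive.
  \item\label{it:pos} There are arbitrarily large $\lambda$ for which the semigroup is strongly positive.
  \item\label{it:nonpos} If $|\Vo|\ge2$, there are arbitrarily large $\lambda$ for which the semigroup is not eventually positive.
  \item\label{it:evpos} If $\Go$ has a cycle and $(L_e)_{e\in E}$ is linearly independent over $\Q$, there are arbitrarily large $\lambda$ for which the semigroup is eventually strongly positive but not positive.
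  \end{enumerate}
\end{theorem}

The proof in \cite{DGK} writes $D_\lambda$ as a Schur complement of a matrix of trigonometric functions and analyses its block structure. It then lets $\lambda$ approach the poles of these functions at prescribed rates, and it settles the case of trees by a theorem on sign patterns of eventually positive matrices. We need none of these steps. We regard \eqref{eq:bvp} as a square linear system, which makes sense for any vector $\ell\in\R^E$ of ``lengths'' and yields a matrix $D(\lambda,\ell)$. Two changes of variable and Kronecker's theorem carry open, scale-invariant properties of $D(0,\ell)$ over to $D_\lambda$ for suitable large $\lambda$. Then \ref{it:pos} is the case $\ell=L$, \ref{it:nonpos} is the case $\ell=-L$, and for \ref{it:evpos} we change a single length.

\begin{remarks}
  (a) Theorem~\ref{thm:main} contains \cite[Theorem~1.3]{DGK}. There, \ref{it:tree} excludes only eventual \emph{strong} positivity, and \ref{it:pos} and \ref{it:nonpos} assume rational independence. In \ref{it:evpos} this assumption cannot simply be omitted; see \cite[Remarks~1.4(a)]{DGK}.

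  (b) The argument for \ref{it:evpos} in \cite[Proposition~6.5]{DGK} takes an edge on a cycle of $\Go$ and prescribes its weight as an edge of $G$. As written, it therefore needs a cycle of $\Go$ that contains an edge of $G$. The star in Example~\ref{ex:star} has no such cycle. The proof below covers this situation as well.

  (c) Several ingredients come from earlier work. The idea of reaching weighted graph Laplacians through Kronecker's theorem is from \cite{DGK}. So are the use of periodicity to obtain \ref{it:pos}, there for commensurable lengths, and the perturbation of a vanishing entry in Case~2 of our proof of \ref{it:evpos}. The flow $k\mapsto kL$ on the torus goes back to Barra and Gaspard \cite{BG}; see \cite{ET} for its use with arbitrary lengths, and \cite{Fr} for the scaling to $\lambda=1$. Proposition~\ref{prop:rank-one} is a form of the compensation theorem of circuit theory; compare \cite[Theorem~3.15]{DB}. Eventual positivity for positive semidefinite signed Laplacians of corank one, which appears in Case~1, is treated in \cite{CW}. The maximum principle in Proposition~\ref{prop:signs} and the switching of signs along a tree are classical. Apart from the background recalled above and Kronecker's theorem, we prove everything we use.
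\end{remarks}

Section~\ref{sec:examples} shows the effect of a negative length in two examples. In Section~\ref{sec:operator} we construct $D(\lambda,\ell)$, and in Section~\ref{sec:matrix} we find the signs of the entries of $D_\lambda$ and the effect of changing one length. Section~\ref{sec:limit} contains the passage to large $\lambda$, and Section~\ref{sec:positivity} the proof of Theorem~\ref{thm:main}. Two standard facts on matrix semigroups are proved in Appendix~\ref{sec:appendix}.

\section{Examples}
\label{sec:examples}
The examples are not needed for the proof, but they illustrate the two cases that arise in \ref{it:evpos}. For $\lambda=0$, problem \eqref{eq:bvp} describes an electrical network whose resistances are the edge lengths. Consider
\[
  M=\frac13\begin{bmatrix}2&1&-3\\1&2&-3\\-3&-3&6\end{bmatrix}.
\]
This matrix has eigenvalues $0$, $1/3$ and $3$, and its kernel is spanned by the constant vector $\one$. Hence $e^{-tM}\to\frac13\one\one^T\gg0$ as $t\to\infty$. The semigroup is not positive, since $M_{12}>0$.

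\begin{example}
  \label{ex:star}
  Take a star with an inner centre and three outer leaves, so that $\Go$ is a triangle. If the edges have lengths $\ell_1,\ell_2,\ell_3$, the Dirichlet-to-Neumann matrix at $\lambda=0$ has zero row sums, and its $(i,j)$ entry is $-\ell_k/(\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1)$ for $\{i,j,k\}=\{1,2,3\}$. The choice $\ell=(3,3,-1)$ gives $M$.
\end{example}

\begin{example}
  Take a triangle with three outer vertices. The row sums are again zero, and the off-diagonal entries are $-1/\ell_{ij}$. The choice $\ell_{13}=\ell_{23}=1$, $\ell_{12}=-3$ gives $M$.
\end{example}

\section{The Dirichlet-to-Neumann operator for real lengths}
\label{sec:operator}
Let $\lambda\in\R$ and $\ell\in\R^E$. We consider families $f=(f_e)_{e\in E}$ of solutions of $f_e''+\lambda f_e=0$ on the whole real line. The \emph{end values} of $f$ at a vertex $v$ are the numbers $f_e(0)$ with $\el=v$ and $f_e(\ell_e)$ with $\er=v$. We define $\nu f$ by \eqref{eq:nu} with $\ell$ in place of $L$. The problem $P(\lambda,\ell)$ with data $x\in\R^{\Vo}$ asks that
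\begin{itemize}
\item at each $v\in\Vo$, all end values equal $x_v$;
\item at each $v\in\Vi$, all end values agree and $(\nu f)(v)=0$.
\end{itemize}
Each vertex $v$ contributes $\deg v$ linear equations. So we have $2|E|$ equations for the $2|E|$ unknowns $f_e(0)$, $f_e'(0)$, with coefficients that depend continuously on $(\lambda,\ell)$.

\begin{definition}
  If this system is non-singular, we define the matrix $D(\lambda,\ell)$ by $D(\lambda,\ell)x:=(\nu f)|_{\Vo}$, where $f$ is the solution with data $x$.
\end{definition}

Thus $D(\cdot,\cdot)$ is a continuous function on an open subset of $\R\times\R^E$. Since $P(\lambda,L)$ is problem \eqref{eq:bvp}, the matrix $D(\lambda,L)=D_\lambda$ is defined precisely for $\lambda\notin\sigma(-\Delta_{\Vo})$, and in particular for $\lambda=0$.

\begin{lemma}[Scaling and periodicity]
  \label{lem:scaling}
  For $k\in\R\setminus\{0\}$ and $n\in\Z^E$ we have
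  \[
    D(k^2\lambda,\ell)=kD(\lambda,k\ell)\qquad\text{and}\qquad D(1,\ell+2\pi n)=D(1,\ell),
  \]
  where in each identity one side is defined if and only if the other is. In particular, $D(0,-L)=-D_0$.
\end{lemma}
\begin{proof}
  The substitution $f_e\mapsto f_e(k\,\cdot)$ maps the solutions of $P(\lambda,k\ell)$ bijectively onto those of $P(k^2\lambda,\ell)$ with the same data, and it multiplies $\nu f$ by $k$. For $\lambda=1$, every $f_e$ is $2\pi$-periodic.
\end{proof}

For fixed $\lambda\notin\sigma(-\Delta_{\Vo})$ we denote the solution of \eqref{eq:bvp} by $h^x$, and by $h^s$ if $x$ is the unit vector at $s\in\Vo$. Integration by parts gives
\begin{equation}
  \label{eq:green}
  \langle D_\lambda x,u|_{\Vo}\rangle=\int_G\bigl((h^x)'u'-\lambda h^xu\bigr)\qquad\text{for all }u\in H^1(G).
\end{equation}
Taking $u=h^y$ shows that $D_\lambda$ is symmetric.

\section{Matrix entries of the Dirichlet-to-Neumann operator}
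\label{sec:matrix}
We first relate the off-diagonal entries of $D_\lambda$ to the reduced graph.

\begin{proposition}
  \label{prop:signs}
  Let $\lambda\in\R\setminus\sigma(-\Delta_{\Vo})$ and let $r,s\in\Vo$ be distinct. If $rs\notin\Eo$, then $[D_\lambda]_{rs}=0$. If $rs\in\Eo$ and $\lambda<\lambda_1$, then $[D_\lambda]_{rs}<0$.
\end{proposition}
\begin{proof}
  Remove the points of $\Vo$ from the metric graph and call the connected components of the remainder \emph{cells}. Then $rs\in\Eo$ if and only if the closure of some cell contains both $r$ and $s$. Put $h:=h^s$, so that $[D_\lambda]_{rs}=(\nu h)(r)$.

  If $C$ is a cell with $s\notin\overline C$, the function equal to $h$ on $C$ and to $0$ elsewhere solves \eqref{eq:bvp} with $x=0$, and hence vanishes. For $rs\notin\Eo$ it follows that $h=0$ on all edges at $r$. This proves the first claim.

  Let $\lambda<\lambda_1$. The function $u:=\min(h,0)\in H^1(G)$ vanishes on $\Vo$, so \eqref{eq:green} gives $\int_G|u'|^2=\lambda\int_G|u|^2$. By \eqref{eq:rayleigh} we have $u=0$, that is, $h\ge0$. At a zero of $h$, the derivatives in the directions leaving that point are therefore non-negative. If the zero lies in a cell, they add up to $0$. They then all vanish, and by uniqueness for the differential equation $h=0$ near that point. So the zero set of $h$ is open and closed in each cell.

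  Now let $C$ be a cell with $r,s\in\overline C$. As $h(s)=1$, we obtain $h>0$ on $C$. The number $-(\nu h)(r)$ is the sum of the derivatives of $h$ in the directions leaving its zero $r$. They are non-negative, and those pointing into $C$ are non-zero, again by uniqueness.
\end{proof}

Next let $\lambda=0$. All solutions are then affine on each edge, and we write $f_e'$ for the slope.

\begin{proposition}
  \label{prop:rank-one}
  Fix $e\in E$ and define $g\in\R^{\Vo}$ by $g_v:=(h^v_e)'$. For every $\tau\in\R$, with at most one exception, there is $\ell\in\R^E$ such that
  \[
    D(0,\ell)=D_0+\tau gg^T.
  \]
\end{proposition}
\begin{proof}
  Say that $f$ has \emph{data $x$ and jump $c$} if it satisfies the equations of $P(0,L)$ with the end value $f_e(L_e)$ replaced by $f_e(L_e)-c$. This changes only the right-hand side of the system. So there is exactly one such family, namely $h^x+cp$, where $p$ has data $0$ and jump $1$. For $v\in\Vo$ we have
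  \[
    (\nu p)(v)=\sum_{a\in E}p_a'\bigl(h^v_a(L_a)-h^v_a(0)\bigr)
    =\sum_{a\in E}(h^v_a)'\bigl(p_a(L_a)-p_a(0)\bigr)=g_v.
  \]
  Indeed, both sums equal $\sum_aL_ap_a'(h^v_a)'$, and the outer equalities follow by collecting the terms at each vertex. In the second sum only the jump contributes, because $p$ has data $0$ and $\nu h^v=0$ on $\Vi$.

  Put $q:=p_e'$ and suppose that $1+\tau q\neq0$. Let $\ell$ arise from $L$ by adding $\delta:=-\tau/(1+\tau q)$ to $L_e$. This does not affect $\nu f$, and $f_e(\ell_e)=f_e(L_e)+\delta f_e'$. Hence $f$ solves $P(0,\ell)$ with data $x$ if and only if it has data $x$ and jump $-\delta f_e'$, that is, if and only if
  \[
    f=h^x+cp\qquad\text{with}\qquad c=-\delta\bigl(\langle g,x\rangle+cq\bigr).
  \]
  The last equation is equivalent to $c=\tau\langle g,x\rangle$. So there is exactly one solution, and it satisfies $(\nu f)|_{\Vo}=D_0x+\tau\langle g,x\rangle g$.
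\end{proof}

\section{A limit theorem for the Dirichlet-to-Neumann operator}
\label{sec:limit}
We use Kronecker's theorem in the following form \cite[Theorem~444]{HW}: if $(L_e)_{e\in E}$ is linearly independent over $\Q$, then for each $K\in\R$ the set $\{kL\colon k>K\}$ is dense in the torus $\R^E/2\pi\Z^E$. By an \emph{open cone} we mean an open set of real $\Vo\times\Vo$ matrices that is invariant under multiplication by positive numbers; it need not be convex.

\begin{proposition}
  \label{prop:limit}
  Let $U$ be an open cone and let $D(0,\ell)\in U$. Suppose that $(L_e)_{e\in E}$ is linearly independent over $\Q$, or that $\ell=\pm L$. Then there are arbitrarily large $\lambda\notin\sigma(-\Delta_{\Vo})$ with $D_\lambda\in U$.
\end{proposition}
\begin{proof}
  Let $W$ be the open set of all $\theta\in\R^E$ for which $D(1,\theta)$ is defined and lies in $U$. By Lemma~\ref{lem:scaling} it is invariant under translation by $2\pi\Z^E$. By the same lemma and continuity at $(0,\ell)$, we can fix a small $\varepsilon>0$ with
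  \[
    \varepsilon D(1,\varepsilon\ell)=D(\varepsilon^2,\ell)\in U.
  \]
  Thus $\varepsilon\ell\in W$. It follows that $kL\in W$ for arbitrarily large $k$. For independent lengths this is Kronecker's theorem. For $\ell=\pm L$, note that $(nL)_{n\ge1}$ has a convergent subsequence in the torus. Taking differences gives $T_j\to\infty$ with $T_jL\to0$ in the torus, and we use $k=T_j\pm\varepsilon$ with $j$ large. For all these $k$ we have $D_{k^2}=kD(1,kL)\in U$.
\end{proof}

\section{Positivity properties of the semigroup}
\label{sec:positivity}
We now prove the five assertions in order.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:small}]
  By Proposition~\ref{prop:signs}, the off-diagonal entries of $D_\lambda$ are negative on the edges of the connected graph $\Go$ and zero elsewhere. Apply Lemma~\ref{lem:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:tree}]
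  Moving outwards from a root of the tree $\Go$, choose signs $\eta_v\in\{\pm1\}$ with $\eta_v\eta_w[D_\lambda]_{vw}\le0$ for all $vw\in\Eo$. Let $S:=\operatorname{diag}(\eta_v)$. By Proposition~\ref{prop:signs}, all off-diagonal entries of $M:=SD_\lambda S$ are non-positive. If the semigroup is not positive, then $[D_\lambda]_{rs}>0$ for some $r\ne s$ by Lemma~\ref{lem:positive}. Hence $\eta_r\eta_s=-1$ and $M_{rs}<0$. As $e^{-tD_\lambda}=Se^{-tM}S$, the same lemma gives
  \[
    [e^{-tD_\lambda}]_{rs}=-[e^{-tM}]_{rs}<0\qquad\text{for all }t>0.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:pos} and \ref{it:nonpos}]
  Let $U$ be the open cone of all matrices $M$ with $M_{rs}<0$ whenever $rs\in\Eo$. By Proposition~\ref{prop:signs} and Lemma~\ref{lem:scaling} we have $D(0,L)\in U$ and $D(0,-L)\in-U$. By Proposition~\ref{prop:limit}, each of the cases $D_\lambda\in U$ and $-D_\lambda\in U$ occurs for arbitrarily large $\lambda$.

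  The off-diagonal entries of $D_\lambda$ outside $\Eo$ always vanish. So Lemma~\ref{lem:positive} gives $e^{-tD_\lambda}\gg0$ for all $t>0$ in the first case, and $e^{tD_\lambda}\gg0$ for all $t>0$ in the second. Suppose that in the second case $e^{-tD_\lambda}\ge0$ for some $t>0$. This matrix has no zero column, so $I=e^{tD_\lambda}e^{-tD_\lambda}\gg0$, which is false for $|\Vo|\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:evpos}]
  Let $U$ be the set of all matrices $M$ that have a positive off-diagonal entry and for which $(e^{-tM})_{t\ge0}$ is eventually strongly positive. It is an open cone by Lemma~\ref{lem:open}, and these semigroups are not positive by Lemma~\ref{lem:positive}. By Proposition~\ref{prop:limit} it suffices to find $\ell$ with $D(0,\ell)\in U$.

  Let $rs$ be an edge on a cycle of $\Go$. For $\lambda=0$, Proposition~\ref{prop:signs} and \eqref{eq:green} give
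  \[
    0>[D_0]_{rs}=\sum_{e\in E}L_e\,(h^r_e)'(h^s_e)'.
  \]
  So for some edge $e$ the vector $g$ of Proposition~\ref{prop:rank-one} satisfies $g_rg_s<0$. Put $M_\tau:=D_0+\tau gg^T$. We claim that $M_\tau\in U$ for some $\tau$.

  \emph{Case 1: $g$ has a third non-zero entry.} Then $g_vg_w>0$ for some $v\ne w$, and we can fix $\tau>0$ with $[M_\tau]_{vw}>0$. The solution $h^{\one}$ with constant data $\one$ is constant, so $D_0\one=0$, $\langle g,\one\rangle=0$ and $M_\tau\one=0$. For non-constant $x$, \eqref{eq:green} gives
  \[
    \langle M_\tau x,x\rangle\ge\langle D_0x,x\rangle=\int_G|(h^x)'|^2>0.
  \]
  As $M_\tau$ is symmetric, it follows that $e^{-tM_\tau}\to|\Vo|^{-1}\one\one^T\gg0$ as $t\to\infty$. Hence $M_\tau\in U$.

  \emph{Case 2: $g$ vanishes outside $\{r,s\}$.} The only off-diagonal entries of $M_\tau$ that depend on $\tau$ are then $[M_\tau]_{rs}=[M_\tau]_{sr}$. They vanish at some $\tau_0$ and are positive for $\tau<\tau_0$. Deleting $rs$ leaves $\Go$ connected, so $(e^{-tM_{\tau_0}})_{t\ge0}$ is strongly positive by Proposition~\ref{prop:signs} and Lemma~\ref{lem:positive}. By Lemma~\ref{lem:open}, $M_\tau\in U$ for $\tau$ slightly below $\tau_0$.

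  The open set $\{\tau\colon M_\tau\in U\}$ is therefore non-empty. It contains a value that is not exceptional in Proposition~\ref{prop:rank-one}, and this value provides the required $\ell$.
\end{proof}

\appendix
\section{Appendix: Two facts on matrix semigroups}
\label{sec:appendix}
Both lemmas are known; for the second see \cite[Proposition~4.6]{DG}.

\begin{lemma}[Positive semigroups]
  \label{lem:positive}
  Let $M$ be a real square matrix. Then $(e^{-tM})_{t\ge0}$ is positive if and only if $M_{vw}\le0$ for all $v\ne w$. In that case $[e^{-tM}]_{rs}>0$ for all $t>0$ whenever there is a path $r=v_0,\dots,v_n=s$, $n\ge0$, with $M_{v_{j-1}v_j}<0$ for $1\le j\le n$.
\end{lemma}
\begin{proof}
  Necessity follows by differentiating at $t=0$. Conversely, $B:=\omega I-M\ge0$ for large $\omega$, so $e^{-tM}=e^{-\omega t}\sum_{j\ge0}t^jB^j/j!\ge0$. A path as in the statement gives $[B^n]_{rs}>0$.
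\end{proof}

\begin{lemma}[Openness]
  \label{lem:open}
  The real matrices $M$ of a given size for which $(e^{-tM})_{t\ge0}$ is eventually strongly positive form an open set.
\end{lemma}
\begin{proof}
  Choose $T>0$ with $e^{-tM}\gg0$ for all $t\in[T,2T]$. By compactness, the same holds for all matrices $N$ near $M$. Every $t\ge T$ is a sum of numbers in $[T,2T]$, so $e^{-tN}\gg0$ for all $t\ge T$.
\end{proof}

\end{document}
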